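\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Or}{O}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mall}{\MM_*^\infty(n)}
\newcommand{\Mnp}{\MM_{*,\mathrm{np}}^\infty(n)}
\newcommand{\Mlnp}{\MM_{*,\mathrm{lnp}}^\infty(n)}
\newcommand{\Mlnpo}{\MM_{*,\mathrm{lnp,o}}^\infty(n)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short construction of the universal Riemannian foliated space}
\author{Claude}
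\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the two main theorems of \'Alvarez L\'opez, Barral
Lij\'o and Candel on pointed complete Riemannian $n$-manifolds: their
$C^\infty$ convergence is that of a Polish space, and the locally non-periodic
ones form a dense Riemannian foliated subspace, whose holonomy coverings are the
manifolds themselves. A complete distance is obtained by comparing the $C^m$
norms that two metrics define on tensors. The flow boxes are obtained by
averaging a continuous function along the leaves and applying the inverse
function theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

Fix $n\in\N=\{0,1,\dots\}$. The elements of $\MM_*(n)$ are the pointed isometry
classes $[M,x]$, where $M$ is a complete connected Riemannian $n$-manifold
without boundary and $x\in M$. They are compared by means of the following
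notion, in which a \emph{compact domain} is a compact connected $n$-dimensional
submanifold, with or without boundary.

\begin{defn}[{See \cite[Chapter~10]{Petersen}}]\label{d: convergence}
The class $[M,x]$ is a \emph{$C^\infty$ limit} of the sequence $[M_i,x_i]$ if,
given $m\in\N$ and a compact domain $\Omega\ni x$ of $M$, one can choose
$C^{m+1}$ embeddings $\phi_i:\Omega\to M_i$, for all large $i$, with
$\phi_i(x)=x_i$ and with $\phi_i^*g_{M_i}$ tending to $g_M|_\Omega$ in the $C^m$
topology.
\end{defn}

Under common geometric bounds, this is just pointed Gromov--Hausdorff
convergence \cite{Lessa}. The general case is the subject of the first main
theorem of \'Alvarez L\'opez, Barral Lij\'o and Candel \cite[Theorem~1.2]{ABC}.

\begin{thm}\label{t: Polish}
There is a complete separable metric on $\MM_*(n)$ whose convergence is the
$C^\infty$ convergence.
\end{thm}

Write $\Mall$ for the resulting Polish space. Every $M$ has a map
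$\iota_M:M\to\Mall$, $x\mapsto[M,x]$, whose fibers are the orbits of the
isometry group $\Iso(M)$. So it induces an injection $\bar\iota_M$ of
$\Iso(M)\backslash M$. The sets $\iota_M(M)$ are the classes of a partition
$\FF_*(n)$, and unions of classes are called \emph{saturated}.

One calls $M$ \emph{non-periodic} when $\Iso(M)$ is trivial, and \emph{locally
non-periodic} when every $x\in M$ has a neighborhood that contains no point
$h(x)$ with $h\in\Iso(M)$, $h\ne\id_M$. These conditions define saturated
subspaces $\Mnp\subset\Mlnp$. The non-compact locally non-periodic manifolds
define $\Mlnpo$. The second main theorem is \cite[Theorem~1.3]{ABC}.

\begin{thm}\label{t: foliated}
Let $n\ge2$.
\begin{enumerate}[{\rm(}i{\rm)}]
\item\label{i: Polish dense} The subspace $\Mlnp\subset\Mall$ is dense and
Polish.
\item\label{i: foliated} It is an $n$-dimensional foliated space whose leaves
are the classes of $\FF_*(n)$ contained in it.
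\item\label{i: transitive} Some leaf of $\Mlnpo$ is dense in $\Mlnpo$.
\item\label{i: Riemannian} $\Mlnp$ carries a canonical $C^\infty$ structure and
a canonical Riemannian metric, for which every
$\bar\iota_M:\Iso(M)\backslash M\to\iota_M(M)$, with $M$ locally non-periodic,
is an isometry.
\item\label{i: holonomy} For every such $M$, the holonomy covering of the leaf
$\iota_M(M)$ is $\iota_M:M\to\iota_M(M)$. Thus the leaves without holonomy are
exactly those contained in $\Mnp$.
\end{enumerate}
\end{thm}

As in \cite{AlvarezBarral}, local transversals are not required to be locally
compact; here they cannot be (Remark~\ref{r: sharp}). The universality and
realization results of \cite{ABC} are applications of the two theorems above,
and are not revisited.

The purpose of this paper is to give short and complete proofs of both theorems.
In \cite{ABC}, Theorem~\ref{t: Polish} rests on a theory of higher order
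quasi-isometries, defined with the Sasaki metrics of iterated tangent bundles.
Ab\'ert and Biringer gave another proof, with a quasi-metric also built from
Sasaki metrics \cite[Theorem~A.9]{AbertBiringer}. The difficulty is that the
$C^m$ size of a difference of metrics depends on the metric used to measure it,
which spoils the triangle inequality. We compare instead the $C^m$ \emph{norms}
defined by the two metrics. Errors then add under composition, and the
difference of the metrics is recovered by evaluating both norms on one of them.
Letting a single parameter control both error and radius follows Gromov
\cite{Gromov}. The direct limit and the separability argument of
Section~\ref{s: Polish} follow \cite[Section~7]{ABC}.

The proof of Theorem~\ref{t: foliated} in \cite{ABC} uses limits of isometries,
tangent and frame bundles over $\Mlnp$, Palais' slice theorem, and the
continuity of the Riemannian center of mass. None of these is needed here. We
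extend a coordinate system of one leaf by Tietze's theorem, and average the
extension along all leaves. The zero set of the average is a transversal, and
the average itself is the leafwise coordinate. This adapts the constructions of
cross sections by Whitney for flows \cite{Whitney} and by Gleason for compact
Lie groups \cite{Gleason}. Leafwise immersions were already used as coordinates
in \cite{AlvarezBarral}, for a larger space where the immersion is part of the
data. The connected sums in~\eqref{i: transitive} and the transport of loops
in~\eqref{i: holonomy} come from \cite[Section~11]{ABC}. No result of \cite{ABC}
or \cite{AbertBiringer} is assumed.

\section{Preliminaries}\label{s: prelim}

Since $\MM_*(0)$ is a point, assume $n\ge1$.

\subsection{Foliated spaces}

See \cite[Chapter~11]{CandelConlon} for background. A \emph{flow box} of a space
$X$ is a homeomorphism $\Psi$ of $B\times Z$ onto an open subset of $X$, where
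$B\subset\R^n$ is an open ball centered at $0$ and $Z$ is Polish. Its
\emph{plaques} are the sets $\Psi(B\times\{\zeta\})$, and the \emph{transversal}
$Z$ is identified with $\Psi(\{0\}\times Z)$. A \emph{$C^\infty$ foliated
structure} is given by flow boxes covering $X$ whose changes of coordinates have
locally the form $(t,\zeta)\mapsto(G(t,\zeta),h(\zeta))$, where all
$t$-derivatives of $G$ exist and are continuous in $(t,\zeta)$. The plaques
generate a finer topology, whose components are the \emph{leaves}. A
\emph{Riemannian metric} on $X$ is a metric on the leaves whose coefficients in
flow boxes have the same regularity as $G$.

Let $\alpha:[0,1]\to X$ be a leafwise loop based at $p\in Z$. Cover it by a
chain of flow boxes that begins and ends with $\Psi$, and compose the transverse
components $h$ along the chain. The germ at $p$ of the resulting map $h_\alpha$
is the \emph{holonomy} of $\alpha$. The \emph{holonomy covering} of the leaf is
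the covering associated with the subgroup of loops with trivial holonomy. Paths
close to $\alpha$ follow the same chain, whence:
\begin{itemize}
\item[(H)] If leafwise paths $\alpha_i$ start at points $\zeta_i\in Z$ and
converge uniformly to $\alpha$, then $\alpha_i(1)$ is in the plaque of
$h_\alpha(\zeta_i)$ for large $i$.
\end{itemize}

\subsection{Riemannian geometry}

The letters $M$, $N$, $M_i$, \dots\ stand for complete connected Riemannian
$n$-manifolds. Their metrics are written $g$, $g_N$, $g_i$, \dots, and their
open and closed balls $B(x,r)$ and $\ol B(x,r)$. Embeddings and tensors are
$C^\infty$.

For partially defined maps or tensors on a manifold, ``$G_i\to G$ on the open
set $O$'' means that, on every compact subset of $O$, $G_i$ is defined for large
$i$ and converges uniformly to $G$ with all derivatives. This convergence is
preserved by composition. Convergence of metrics implies convergence of their
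exponential maps, by the dependence of solutions of differential equations on
parameters. The inverse function theorem and the stability of embeddings
\cite[Chapter~2]{Hirsch} give the following:
\begin{itemize}
\item[(S)] Let $G_i\to G$ on $O$, where $G$ is an open embedding, and let $O'$
be open with compact closure in $O$. Then $G_i|_{O'}$ is an open embedding for
large $i$, and $(G_i|_{O'})^{-1}\to G^{-1}$ on $G(O')$.
\end{itemize}

\begin{lem}\label{l: balls}
Let $\phi:B(x,R)\to N$ be an embedding of a ball of $M$, with $\phi(x)=y$ and
$\lambda^{-2}g\le\phi^*g_N\le\lambda^2g$. Then
$B(y,r/\lambda)\subset\phi(B(x,r))\subset B(y,\lambda r)$ for $0<r\le R$.
\end{lem}

\begin{proof}
The second inclusion follows by comparing lengths. For the first, take a path
from $y$ of length less than $s/\lambda$, where $s<r$. As long as it stays in
the open image of $\phi$, its preimage has length less than $s$, and so it stays
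in the compact set $\phi(\ol B(x,s))$. Hence it never leaves that set.
\end{proof}

An \emph{approximation} for $[M_i,x_i]\to[M,x]$ is a sequence of embeddings
$\phi_i$ of open neighborhoods of $x$ into $M_i$, defined for large $i$, such
that $\phi_i(x)=x_i$ and $\phi_i^*g_i\to g$ on $M$. The $C^\infty$ convergence
is equivalent to the existence of an approximation: smooth the embeddings of
Definition~\ref{d: convergence}, keeping the base points, and take a diagonal
sequence over $m$ and an exhaustion by compact domains. By Lemma~\ref{l: balls},
if $0<r<s$ and $i$ is large, then
\begin{equation}\label{e: balls}
\phi_i(B(x,r))\subset B(x_i,s)\;,\qquad B(x_i,r)\subset\phi_i(B(x,s))\;.
\end{equation}

\section{Partial quasi-isometries}\label{s: quasi-isometries}

For a metric $g$, a symmetric covariant $2$-tensor $T$ and $m\in\N$, consider
the function
\[
|T|_{g,m}=\sum_{k=0}^m|\nabla_g^kT|_g\;.
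\]
For any fixed $g$, its maxima on compact sets define the $C^m$ topology.

\begin{defn}\label{d: close}
Let $0<\epsilon<1$. Two metrics $g$ and $h$ on an open set are
\emph{$\epsilon$-close} if
\[
e^{-\epsilon}\,|T|_{g,m}\le|T|_{h,m}\le e^\epsilon\,|T|_{g,m}
\]
pointwise, for all $m\le1/\epsilon$ and all locally defined $T$. An
\emph{$\epsilon$-map} from $(M,x)$ to $(N,y)$ is an embedding
$\phi:B(x,1/\epsilon)\to N$ such that $\phi(x)=y$ and $\phi^*g_N$ is
$\epsilon$-close to $g_M$.
\end{defn}

Closeness is symmetric, invariant under diffeomorphisms, and preserved when
$\epsilon$ increases. If $g,g'$ are $a$-close and $g',g''$ are $b$-close, with
$a+b<1$, then $g,g''$ are $(a+b)$-close.

\begin{lem}\label{l: close}
\begin{enumerate}[{\rm(}i{\rm)}]
\item\label{i: close implies C^m} If $g$ and $h$ are $\epsilon$-close, then
$e^{-\epsilon}g\le h\le e^\epsilon g$, and $|h-g|_{g,m}\le5\sqrt n\,\epsilon$
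for $m\le1/\epsilon$.
\item\label{i: C^m implies close} If $g_i\to g$ on $O$, and $O'$ is open with
compact closure in $O$, then, for each $\epsilon$, the metrics $g_i$ and $g$ are
$\epsilon$-close on $O'$ for large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $m=0$ and $T=\omega\otimes\omega$ for $1$-forms $\omega$ gives the first
inequalities of~\eqref{i: close implies C^m} for the dual metrics, and therefore
for $g$ and $h$. So $|h-g|_g\le\sqrt n\,(e^\epsilon-1)$ and
$|h|_g\ge\sqrt n\,e^{-\epsilon}$. Now take $T=h$. Since $\nabla_hh=0$, we get
$|h|_{g,m}\le e^\epsilon|h|_{h,m}=\sqrt n\,e^\epsilon$. Since $\nabla_gg=0$,
\[
|h-g|_{g,m}=|h-g|_g+|h|_{g,m}-|h|_g
\le\sqrt n\,(2e^\epsilon-1-e^{-\epsilon})\le5\sqrt n\,\epsilon\;.
\]

In~\eqref{i: C^m implies close}, the tensors $\nabla_{g_i}-\nabla_g$ tend to $0$
on $O$. By induction on $k$, the difference $\nabla_{g_i}^kT-\nabla_g^kT$ is a
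linear expression in $T,\dots,\nabla_g^{k-1}T$ whose coefficients tend to $0$ on
$O$. Thus, for each $m$, we have $|T|_{g_i,m}=(1+o(1))\,|T|_{g,m}$ uniformly on
$O'$ and uniformly in $T$.
\end{proof}

\begin{lem}\label{l: composition}
Let $\phi$ be an $a$-map from $(M,x)$ to $(N,y)$.
\begin{enumerate}[{\rm(}i{\rm)}]
\item\label{i: composition} If $0<b<1-a$, then
$\phi(B(x,1/(a+b)))\subset B(y,1/b)$. Hence $\phi$ followed by a $b$-map from
$(N,y)$ restricts to an $(a+b)$-map.
\item\label{i: inversion} If $2a<1$, then $\phi^{-1}$ restricts to a $2a$-map.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{l: balls} applies with $\lambda=e^{a/2}\le1+a$. Then~\eqref{i:
composition} holds because $\lambda b\le a+b$, and~\eqref{i: inversion} because
$\lambda\le2$.
\end{proof}

\section{The $C^\infty$ topology on $\MM_*(n)$}\label{s: topology}

For $p=[M,x]$ and $q=[N,y]$, let $\rho(p,q)$ be the infimum of the numbers
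$\epsilon\in(0,1)$ for which there is an $\epsilon$-map from $(M,x)$ to $(N,y)$,
or $1$ if there is none. Set
\[
D(p,q)=\rho(p,q)+\rho(q,p)\;.
\]

\begin{prop}\label{p: metric}
$D$ is a metric on $\MM_*(n)$, and its convergence is the $C^\infty$
convergence.
\end{prop}

\begin{proof}
By Lemma~\ref{l: composition}, $\rho$ satisfies the triangle inequality and
$\rho(q,p)\le2\rho(p,q)$. So $D$ is a pseudometric with $\rho\le D\le3\rho$.

Suppose that $D([M,x],[N,y])=0$, and take $\epsilon_i$-maps $\phi_i$ from
$(M,x)$ to $(N,y)$ with $\epsilon_i\to0$. On any fixed balls, $\phi_i$ and
$\phi_i^{-1}$ are eventually defined and $e^{\epsilon_i}$-Lipschitz, because a
minimizing geodesic with ends in a ball stays in the concentric ball of twice
the radius. By the Arzel\`a--Ascoli theorem, along a subsequence they converge
to mutually inverse pointed $1$-Lipschitz maps. A distance preserving bijection
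of Riemannian manifolds is a smooth isometry \cite{MyersSteenrod}, so
$[M,x]=[N,y]$.

Finally, any $\epsilon_i$-maps from $(M,x)$ to $(M_i,x_i)$ with $\epsilon_i\to0$
form an approximation, by Lemma~\ref{l: close}-\eqref{i: close implies C^m}.
Conversely, for every $\epsilon$, the maps of an approximation eventually
restrict to $\epsilon$-maps, by Lemma~\ref{l: close}-\eqref{i: C^m implies
close}.
\end{proof}

\begin{lem}\label{l: base point}
Let $\phi_i$ be an approximation for $[M_i,x_i]\to[M,x]$. If $y_i\to y$ in $M$,
then $[M_i,\phi_i(y_i)]\to[M,y]$. Consequently, $\iota_M$ is continuous and
$\iota_{M_i}\phi_i\to\iota_M$ uniformly on compact sets.
\end{lem}

\begin{proof}
Cutting off translations in a chart gives diffeomorphisms $\theta_i\to\id_M$
with $\theta_i(y)=y_i$. Then $\phi_i\theta_i$ is an approximation for the stated
convergence. The case $\phi_i=\id_M$ is the continuity of $\iota_M$, and uniform
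convergence follows by taking convergent subsequences in a compact set.
\end{proof}

Note that the maps $\phi_i$ themselves are an approximation for
$[M_i,\phi_i(y)]\to[M,y]$, whatever $y\in M$ is.

\section{$\MM_*^\infty(n)$ is Polish}\label{s: Polish}

\begin{prop}\label{p: separable}
The metric $D$ is separable.
\end{prop}

\begin{proof}
Every closed ball of a non-compact $M$ lies in the interior of a compact domain.
The double of that domain has a metric equal to $g$ on the ball. Hence the
closed manifolds define a dense subset. It is classical that there are only
countably many closed $n$-manifolds up to diffeomorphism (see e.g.\
\cite[Chapter~10]{Petersen}). For each connected one, $M$, the space of pairs
$(g,x)$ consisting of a metric and a point is separable, and the map
$(g,x)\mapsto[(M,g),x]$ is continuous by Lemma~\ref{l: base point}.
\end{proof}

\begin{prop}\label{p: complete}
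The metric $D$ is complete.
\end{prop}

\begin{proof}
Take a Cauchy sequence $[M_i,x_i]$, $i\ge2$. After passing to a subsequence,
there are $2^{-i}$-maps $\phi_i$ from $(M_i,x_i)$ to $(M_{i+1},x_{i+1})$. Let
$\epsilon_i=2^{1-i}=2^{-i}+\epsilon_{i+1}$ and $B_i=B(x_i,1/\epsilon_i)$. By
Lemma~\ref{l: composition}-\eqref{i: composition}, $\phi_i$ embeds $B_i$ in
$B_{i+1}$. Use these embeddings to regard the $B_i$ as an increasing sequence of
open subsets of their direct limit $M$. This is a connected, Hausdorff, second
countable $C^\infty$ manifold, in which all $x_i$ become one point $x$. For
$j\ge i$, the metrics $g_i$ and $g_j$ are $\epsilon_i$-close on $B_i$.

If $k\ge j\ge i$ and $m\le1/\epsilon_i$, then Lemma~\ref{l: close}-\eqref{i:
close implies C^m} gives
\[
|g_k-g_j|_{g_i,m}\le e^{\epsilon_i}\,|g_k-g_j|_{g_j,m}\le5e\sqrt n\,\epsilon_j
\quad\text{on $B_i$}\;.
\]
So $g_j\to g$ on $M$ for some $C^\infty$ tensor $g$, and
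$g\ge e^{-\epsilon_i}g_i\ge g_i/4$ on $B_i$. Thus $g$ is a Riemannian metric.
For $r<1/\epsilon_i$, a path from $x$ that leaves the compact set
$\ol B(x_i,r)\subset B_i$ has $g$-length at least $r/2$. Hence $g$-bounded sets
are relatively compact, and $g$ is complete. The inclusions $B_i\to M_i$ are an
approximation for $[M_i,x_i]\to[(M,g),x]$.
\end{proof}

Propositions~\ref{p: metric},~\ref{p: separable} and~\ref{p: complete} prove
Theorem~\ref{t: Polish}.

\section{Non-periodic and locally non-periodic manifolds}\label{s: non-periodic}

From now on, $n\ge2$. Call $[M,x]$ \emph{regular} if $\iota_M$ is injective on
some neighborhood of $x$, and let $\UU\subset\Mall$ be the set of regular
points.

\begin{lem}\label{l: regular}
$M$ is locally non-periodic if and only if $\iota_M(M)\subset\UU$. In this case,
$M\to\Iso(M)\backslash M$ is a Riemannian covering.
\end{lem}

\begin{proof}
If $d(x,h(x))\ge2r$ for every isometry $h\ne\id_M$, then the translates of
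$B(x,r)$ by $\Iso(M)$ are pairwise disjoint. So $\iota_M$ is injective on
$B(x,r)$, and the image of this ball in the quotient is evenly covered.
Conversely, let $\iota_M$ be injective on $B(x,2r)$. An isometry $h$ with
$d(x,h(x))<r$ maps $B(x,r)$ into $B(x,2r)$ and satisfies $\iota_Mh=\iota_M$. So
it fixes $B(x,r)$ pointwise, and is the identity.
\end{proof}

The genericity of metrics without isometries is well known
\cite{Ebin,Sunada,Mounoud}. We need it also on non-compact manifolds, and
include a proof by the usual transversality method.

\begin{lem}\label{l: generic}
For every $(M,g)$, there are complete non-periodic metrics $g_i\to g$ on $M$. In
particular, $\Mnp$ is dense in $\Mall$.
\end{lem}

\begin{proof}
For $u\in C^\infty(M)$ and $h=e^{2u}g$, the scalar curvatures and the Laplacians
(divergence of the gradient) satisfy
\[
s_h=e^{-2u}\bigl(s_g-2(n-1)\Delta_gu-(n-1)(n-2)|du|_g^2\bigr)\;,\qquad
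\Delta_h=e^{-2u}\bigl(\Delta_g+(n-2)\,g(du,d\,\cdot)\bigr)\;.
\]
So $\Delta_h^ks_h$ equals $-2(n-1)e^{-2(k+1)u}\Delta_g^{k+1}u$ plus terms of
order at most $2k+1$ in $u$. For $l=4n+2$, we can therefore write
\[
(s_h,\Delta_hs_h,\dots,\Delta_h^{2n}s_h)=P\circ j^lu\;,
\]
with a $C^\infty$ map $P:J^l(M,\R)\to\R^{2n+1}$ on the manifold of $l$-jets. It
is a submersion, since its Jacobian matrix with respect to the jet coordinates
$\partial_1^2u,\partial_1^4u,\dots,\partial_1^lu$ is triangular with nonzero
diagonal entries. Hence the pairs of jets with distinct sources and equal values
of $P$ form a submanifold $S$ of codimension $2n+1$.

By the multijet transversality theorem \cite[Chapter~II, Theorem~4.13 and
Proposition~3.3]{GG}, the map $(y,z)\mapsto(j^l_yu,j^l_zu)$, defined for
$y\ne z$, is transverse to $S$ for a set of functions $u$ that is dense in the
Whitney $C^\infty$ topology. Its domain has dimension $2n$, so it then misses
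$S$. For these $u$, the $\Iso(M,h)$-invariant map $P\circ j^lu$ is injective,
and so $h$ is non-periodic. Choose such a function $u_i$ whose covariant
derivatives of order at most $i$, including $u_i$ itself, have norm less than
$1/i$ on $M$. Then $g_i=e^{2u_i}g$ is as required.
\end{proof}

\section{Smooth functions and flow boxes}\label{s: flow boxes}

For a map $F$ defined on an open set $W\subset\Mall$, write $F_N=F\iota_N$; its
domain is the open set $\iota_N^{-1}(W)$.

\begin{defn}\label{d: smooth}
A map $F:W\to\R^n$ is \emph{smooth} if every $F_N$ is $C^\infty$, and
$F_{N_i}\phi_i\to F_N$ on $\iota_N^{-1}(W)$ whenever $\phi_i$ is an
approximation for a convergent sequence $[N_i,y_i]\to[N,y]$.
\end{defn}

Smooth maps are continuous, as is seen by evaluating at the base points.

\begin{prop}\label{p: coordinates}
For every $p=[M,x]\in\UU$, there is a smooth map $F:W\to\R^n$, on an open
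neighborhood of $p$, such that $F(p)=0$ and $dF_M$ is invertible at $x$.
\end{prop}

\begin{proof}
Let $K$ be a closed coordinate ball around $x$ on which $\iota_M$ is injective.
Then $\iota_M|_K$ is a homeomorphism onto a closed set. By Tietze's theorem,
there is a continuous $f:\Mall\to\R^n$ such that $f_M|_K$ is the coordinate map.
Take an $\Or(n)$-invariant $C^\infty$ function $\chi$ on $\R^n$, with integral
$1$ and compact support in the open unit ball. It defines a function on every
tangent space. For $\delta\in\R$, set
\[
F^\delta([N,y])=\int_{T_yN}\chi(v)\,f_N(\exp_y(\delta v))\,dv\;.
\]
Writing this in a local orthonormal frame shows that $F^\delta_M(y)$ is a
$C^\infty$ function of $(\delta,y)$ near $(0,x)$. Moreover $F^0_M=f_M$. So we
can fix $\delta>0$, less than the injectivity radius at $x$, such that
$dF^\delta_M$ is invertible at $x$. Let $W$ consist of the classes $[N,y]$ for
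which $\exp_y$ embeds the closed $\delta$-ball of $T_yN$. Then $p\in W$. We show
that $W$ is open and $F^\delta|_W$ is smooth; subtracting $F^\delta(p)$ then
gives $F$.

Let $\phi_i$ be an approximation for $[N_i,y_i]\to[N,y]\in W$. Identify the
tangent spaces near $y$ with $\R^n$ by orthonormalizing a coordinate frame. The
map $E(w,v)=(w,\exp_w(\delta v))$ is an open embedding on a neighborhood of
$\{y\}\times\{|v|\le1\}$. The maps $E_i$ defined in the same way by the metrics
$\phi_i^*g_i$ converge to $E$ there. By~(S), they eventually embed a fixed
smaller neighborhood of that set, and their inverses converge. In particular,
$[N_i,y_i]\in W$ for large $i$, and therefore $W$ is open.

Change variables in the integrals by means of $E$ and $E_i$. For $w$ in a fixed
neighborhood of $y$, we get
\[
F^\delta_N(w)=\int_Nk(w,z)\,f_N(z)\,dz\;,\qquad
F^\delta_{N_i}(\phi_i(w))=\int_Nk_i(w,z)\,f_{N_i}(\phi_i(z))\,dz\;.
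\]
Here $dz$ is the Riemannian measure of $N$. The kernel $k$ is $\chi(v)$ times
the absolute Jacobian of $z\mapsto v$, where $(w,v)=E^{-1}(w,z)$, extended by
zero; and $k_i$ is obtained likewise from $E_i$. These kernels are $C^\infty$,
vanish for $z$ outside a fixed compact set, and satisfy $k_i\to k$. By
Lemma~\ref{l: base point}, $f_{N_i}\phi_i\to f_N$ uniformly on that compact set.
Differentiating under the integral sign, we conclude that $F^\delta_N$ is
$C^\infty$ near $y$ and that $F^\delta_{N_i}\phi_i\to F^\delta_N$ there. This
suffices, because any approximation can be based at any point of
$\iota_N^{-1}(W)$.
\end{proof}

Fix $p$ and $F$ as above. Choose $r>0$ so that $F_M$ is an open embedding on
$B(x,4r)$, and an open ball $B\subset\R^n$ centered at $0$ with
$\ol B\subset F_M(B(x,r/2))$.

\begin{lem}\label{l: V}
There is an open neighborhood $V$ of $p$ such that, for all $[N,y]\in V$, the
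map $F_N$ is defined and is an open embedding on $B(y,2r)$, and
$B\subset F_N(B(y,r))$. In particular, $V\subset\UU$; thus $\UU$ is open.
\end{lem}

\begin{proof}
It is enough to check these properties for large $i$ along any sequence
$[M_i,x_i]\to p$. Take an approximation $\phi_i$. By~(S), $F_{M_i}\phi_i$
eventually embeds $B(x,3r)$ and maps $B(x,r/2)$ onto a set containing $\ol B$.
By~\eqref{e: balls}, eventually $B(x_i,2r)\subset\phi_i(B(x,3r))$ and
$\phi_i(B(x,r/2))\subset B(x_i,r)$. The last assertion holds because $\iota_N$
is injective wherever $F_N$ is.
\end{proof}

The space $Z=V\cap F^{-1}(0)$ is Polish and contains $p$. For $[N,z]\in Z$, let
$\sigma_{N,z}:B\to B(z,r)$ be the local inverse of $F_N$ given by Lemma~\ref{l:
V}. It commutes with pointed isometries, so we can define
\[
\Psi:B\times Z\to\Mall\;,\qquad\Psi(t,[N,z])=[N,\sigma_{N,z}(t)]\;.
\]
Note that $F\Psi(t,\zeta)=t$ and $\Psi(0,\zeta)=\zeta$.

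\begin{prop}\label{p: flow box}
$\Psi$ is a flow box. Moreover, if $\phi_i$ is an approximation for a convergent
sequence $[N_i,z_i]\to[N,z]$ in $Z$, then
\begin{equation}\label{e: sigma}
\phi_i^{-1}\sigma_{N_i,z_i}\to\sigma_{N,z}\quad\text{on $B$}\;.
\end{equation}
\end{prop}

\begin{proof}
For $s<r$, property~(S) shows that the inverses $\tau_i$ of
$F_{N_i}\phi_i|_{B(z,s)}$ converge to $\sigma_{N,z}$ on $B\cap F_N(B(z,s))$.
By~\eqref{e: balls}, $\phi_i\tau_i$ takes values in $B(z_i,r)$ for large $i$, so
it agrees with $\sigma_{N_i,z_i}$ where both are defined. Letting $s\uparrow r$
gives~\eqref{e: sigma}. Together with Lemma~\ref{l: base point}, this shows that
$\Psi$ is continuous.

Suppose that $\Psi(t,\zeta)=\Psi(t',\zeta')$. Applying $F$ gives $t=t'$. After
an identification by an isometry, we can write $\zeta=[N,z]$ and $\zeta'=[N,z']$
with $\sigma_{N,z}(t)=\sigma_{N,z'}(t)$. Then $d(z,z')<2r$ and
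$F_N(z)=F_N(z')=0$, so $z=z'$ by Lemma~\ref{l: V}. Thus $\Psi$ is injective.

Finally, let $\psi_i$ be an approximation for $[N_i,y_i]\to[N,y]$, where
$y=\sigma_{N,z}(t)$ and $[N,z]\in Z$. By~(S), there are points $w_i\to z$ with
$F_{N_i}\psi_i(w_i)=0$. Put $z_i=\psi_i(w_i)$ and $t_i=F([N_i,y_i])$. Then
$t_i\to t$, and $[N_i,z_i]\to[N,z]$ by Lemma~\ref{l: base point}. For large $i$,
we thus have $t_i\in B$ and $[N_i,z_i]\in Z$; also $d(y_i,z_i)<r$, by~\eqref{e:
balls} and because $d(y,z)<r$. Hence $[N_i,y_i]=\Psi(t_i,[N_i,z_i])$. So the
image of $\Psi$ is open and $\Psi^{-1}$ is continuous.
\end{proof}

\section{The foliated space $\MM_{*,\mathrm{lnp}}^\infty(n)$}\label{s: foliated}

Write $X=\Mlnp$. We now prove the five parts of Theorem~\ref{t: foliated}.

\begin{proof}[Proof of Theorem~\ref{t: foliated}-\eqref{i: Polish dense}]
Density follows from Lemma~\ref{l: generic}. By Lemma~\ref{l: regular},
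$X=\bigcap_{k\ge1}\UU_k$, where
\[
\UU_k=\{\,[M,x]\mid\iota_M(\ol B(x,k))\subset\UU\,\}\;.
\]
Let $[M_i,x_i]\to[M,x]\in\UU_k$. Since $\UU$ is open, it contains the compact
set $\iota_M(\ol B(x,s))$ for some $s>k$. By Lemma~\ref{l: base point}
and~\eqref{e: balls}, $[M_i,x_i]\in\UU_k$ for large $i$. So every $\UU_k$ is
open, and $X$ is a $G_\delta$ subset of a Polish space. Hence $X$ is Polish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: foliated}-\eqref{i: foliated}
and~\eqref{i: Riemannian}]
Since $X$ is saturated, each flow box of Proposition~\ref{p: flow box} restricts
to a flow box of $X$ with the Polish transversal $Z\cap X$, again denoted by
$Z$. Every point of $X$ is on one of these transversals. Consider two such flow
boxes, $\Psi$ and $\Psi'$, built from $F$ and $F'$. Their change of coordinates
is
\[
(t,\zeta)\mapsto\bigl(F'_N\sigma_{N,z}(t),\,h(t,\zeta)\bigr)\;,
\qquad\zeta=[N,z]\;,
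\]
with $h$ continuous. At any point of its domain, we can write
$h(t,\zeta)=[N,z']$ with $\sigma_{N,z}(t)$ in the image of $\sigma'_{N,z'}$.
That image is open in $N$, so $h$ is locally constant in $t$. Hence $h$ depends
only on $\zeta$ in product neighborhoods with connected first factor.

Give the plaque of $[N,z]$ the metric $\sigma_{N,z}^*g_N$. These metrics agree
on overlaps, because the first component above is locally
$(\sigma'_{N,z'})^{-1}\sigma_{N,z}$. If $[N_i,z_i]\to[N,z]$ in $Z$, with
approximation $\phi_i$, then~\eqref{e: sigma} and the smoothness of $F'$ give
\begin{align*}
F'_{N_i}\sigma_{N_i,z_i}&=(F'_{N_i}\phi_i)(\phi_i^{-1}\sigma_{N_i,z_i})
\to F'_N\sigma_{N,z}\;,\\
\sigma_{N_i,z_i}^*g_i&=(\phi_i^{-1}\sigma_{N_i,z_i})^*(\phi_i^*g_i)
\to\sigma_{N,z}^*g_N\;.
\end{align*}
So all $t$-derivatives of the changes of coordinates and of the metric are
continuous in $(t,\zeta)$. We have obtained a $C^\infty$ foliated structure and
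a Riemannian metric on $X$. They are canonical, since all flow boxes produced by
the construction are compatible.

Let $M$ be locally non-periodic. Every $x\in M$ has a neighborhood
$\sigma_{M,x}(B)$ that $\iota_M$ maps isometrically onto a plaque. Thus the sets
$\iota_M(M)$ are open and connected in the topology generated by the plaques.
They partition $X$, so they are the leaves. By Lemma~\ref{l: regular},
$\bar\iota_M$ is a bijective local isometry onto its leaf, and therefore an
isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: foliated}-\eqref{i: transitive}]
If $M$ is compact, the maps of an approximation for $[M_i,x_i]\to[M,x]$ are
eventually diffeomorphisms. So $Y=\Mlnpo$ is closed in $X$, and hence Polish. It
is nonempty by Lemma~\ref{l: generic} applied to $\R^n$. Let $O\subset Y$ be
open and nonempty. Its saturation is open in $Y$ by Lemma~\ref{l: base point}.

This saturation is also dense. Indeed, given $[M,x]\in O$ and $[N,y]\in Y$, form
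a connected sum $L_i$ of $M$ and $N$, modifying the metrics only in compact sets
disjoint from $\ol B(x,i)$ and $\ol B(y,i)$. Then $L_i$ is complete, connected
and non-compact, $[L_i,x]\to[M,x]$, and $[L_i,y]\to[N,y]$. By Lemma~\ref{l:
generic}, we can make each $L_i$ non-periodic while keeping these properties.
Then $[L_i,y]$ is in the saturation of $O$ for large $i$.

By Baire's theorem, some point lies in the saturations of all nonempty members
of a countable base of $Y$. Its leaf is dense in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: foliated}-\eqref{i: holonomy}]
Take a flow box whose transversal $Z$ contains $p=[M,x]\in X$. We know that
$\iota_M$ is a covering of the leaf of $p$. Let $\alpha$ be a loop at $p$ in
this leaf, and let $\beta$ be its lift to $M$ starting at $x$. We must show that
$\alpha$ has trivial holonomy if and only if $\beta(1)=x$.

Let $\zeta_i=[M_i,x_i]\to p$ in $Z$, with approximation $\phi_i$. The leafwise
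paths $\alpha_i=\iota_{M_i}\phi_i\beta$ start at $\zeta_i$, and converge
uniformly to $\alpha$ by Lemma~\ref{l: base point}. By~(H), for large $i$,
\begin{equation}\label{e: holonomy}
[M_i,\phi_i\beta(1)]=\Psi(t_i,h_\alpha(\zeta_i))\;,
\qquad t_i=F(\alpha_i(1))\to0\;.
\end{equation}
If $\beta(1)=x$, the left-hand side is $\zeta_i$, so $h_\alpha(\zeta_i)=\zeta_i$
for large $i$. As the sequence was arbitrary, $h_\alpha$ is the identity near
$p$.

Conversely, let $h_\alpha$ be the identity near $p$. Since $\Mnp$ is dense and
saturated, it meets $Z$ in a dense set. So we can choose every $M_i$
non-periodic. Then $\iota_{M_i}$ is injective, and~\eqref{e: holonomy} gives
$\phi_i\beta(1)=\sigma_{M_i,x_i}(t_i)$. By~\eqref{e: sigma},
\[
\beta(1)=\phi_i^{-1}\sigma_{M_i,x_i}(t_i)\to\sigma_{M,x}(0)=x\;.
\]
Thus $\iota_M$ is the holonomy covering. Its deck group is $\Iso(M)$, which is
trivial just when $M$ is non-periodic.
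\end{proof}

\begin{rem}\label{r: sharp}
Two properties mentioned in the arXiv version of \cite{ABC}, outside the
statements of its theorems, cannot be added to Theorem~\ref{t: foliated}.
\begin{enumerate}[(i)]
\item The transversals are not locally compact, although this is part of the
conventions of \cite[Section~2.1]{ABC}. A neighborhood of $[M,x]$ contains the
classes of all complete metrics that are $C^m$ near $g$ on a certain compact
set, for some $m$. On these classes, the continuous function
$[N,y]\mapsto|\nabla^ms_N|(y)$ is unbounded. By Lemma~\ref{l: generic}, no point
of $X$ has a compact neighborhood in $X$.
\item The subspace $X$ is not open, although the abstract of \cite{ABC} says so.
Every non-compact manifold is a limit of doubles of compact domains with metrics
invariant under the reflection, and these are not locally non-periodic.
\end{enumerate}
\end{rem}

\end{document}
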